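# A Sum Rule for the CP Conserving Contribution to $K_L\to\pi^0\nu\bar\nu$

Claude

*Autonomous unpublished manuscript*

**Abstract**

The CP conserving part of $K_L\to\pi^0\nu\bar\nu$ in the Standard Model has been known only as an order-of-magnitude estimate, involving an unknown matrix element and an unknown counterterm. We show that in the chiral limit the whole amplitude obeys a convergent sum rule over neutrino–pion cross sections. The matrix element, previously thought to vanish at leading chiral order, equals a quark momentum fraction of the pion, and the sum rule fixes the counterterm. With physical masses and measured form factors, unitarity requires a CP conserving branching ratio of at least $4.3\times10^{-16}$, up to 10% corrections. At large $N_c$ the Adler sum rule limits it to about $4\times10^{-15}$. Interpolating the inelastic part of the sum rule between its two known limits gives $(9\pm2)\times10^{-16}$.

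## 1 Introduction

Among rare kaon decays, $K_L\to\pi^0\nu\bar\nu$ gives the cleanest access to the CKM phase [1]. Its amplitude is dominated by top loops and violates CP. The Standard Model branching ratio, $B_{CPV}=(2.94\pm0.15)\times10^{-11}$ [2], has very little hadronic uncertainty, and the present experimental limit is $2.2\times10^{-9}$ [3]. CP invariance does not forbid the decay, however, since the neutrino pair can be produced with angular momentum two.

After early estimates [4], this mechanism was analyzed systematically by Buchalla and Isidori [5]. They separated a dimension-eight operator, generated by charm, from a chiral loop of charged pions and kaons. They estimated the two rates at $10^{-5}$ and $6\times10^{-5}$ of the CP violating one, and concluded that the total is $\lesssim10^{-4}$. Later work on dimension-eight and long-distance effects [6, 7, 8] has concentrated on $K^+\to\pi^+\nu\bar\nu$. To our knowledge [5] remains the best result for the CP conserving rate.

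Three things keep that result from being a prediction. The matrix element of the dimension-eight operator was found to vanish at leading chiral order, a conclusion adopted in [7], and its remainder was estimated by power counting. The loop needed an unknown counterterm and could not be matched to the charm contribution. Finally, the loop was evaluated with massless pions and leptons.

In this Letter we address all three. We derive a sum rule that contains the short- and long-distance parts together and fixes their relative sign. We show that the vanishing of the matrix element is due to an incomplete operator basis. We then obtain a lower bound, an upper bound and a central value for the rate. The method follows dispersive treatments of other second-order electroweak amplitudes [9]. The use of on-shell $\pi\ell$ states also goes back to [4, 5].

Section 2 gives the general form of the amplitude and the sum rule. Sections 3, 4 and 5 treat the short-distance, one-meson and inelastic parts in turn, and Section 6 contains our conclusions.

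## 2 The structure of the CP conserving amplitude

Consider $K(k)\to\pi^0(p)\,\nu_\ell(q_1)\,\bar\nu_\ell(q_2)$, with $s_i=(k-q_i)^2$ and $t=(q_1+q_2)^2$. For massless left-handed neutrinos there is a single form factor. CP exchanges $s_1$ and $s_2$, and only the antisymmetric part survives in $K_L$ decay [5]. We write

$$
A_{CPC}=\frac{G_F^2\lambda_u}{8\pi^2}\,(s_1-s_2)\,h_\ell(s_1,s_2)\;\bar u(q_1)\not\!k\,(1-\gamma_5)v(q_2),\tag{1}
$$

with $\lambda_q=V_{qs}^*V_{qd}$ and $h_\ell$ symmetric.

Graphs in which the pair comes from a local current depend only on $t$ and drop out. At order $G_F^2$, and to all orders in QCD, this leaves the exchange of two charged currents. We neglect $\lambda_t$, so that $\lambda_c=-\lambda_u$. The CP violating amplitude is symmetric in $s_1,s_2$ and does not interfere with (1) in the rate.

The squared spinor product in (1) is $4(s_1s_2-m_K^2m_\pi^2)$. Let $\langle\cdots\rangle$ denote the Dalitz plot average with weight $(s_1s_2-m_K^2m_\pi^2)(s_1-s_2)^2$. This weight integrates to $m_K^{12}g(z)/180$, where $z=m_\pi^2/m_K^2$ and

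$$
g(z)=60\int_z^1\frac{ds}{s}(1-s)^3(s-z)^3=0.518 .\tag{2}
$$

Hence

$$
B_{CPC}=\kappa\sum_{\ell=e,\mu,\tau}\langle|h_\ell|^2\rangle,\qquad
\kappa=\tau_{K_L}\frac{G_F^4\lambda_u^2m_K^9\,g(z)}{737280\,\pi^7}=2.96\times10^{-17}.\tag{3}
$$

We use $\lambda_u=0.2174$ and work in the isospin limit with $m_\pi=135$ MeV.

We now take the chiral limit. Let $O_{ij}$, with $i,j=d,s$, be the second-order operator containing the quark currents $(\bar q_iu)(\bar uq_j)-(u\to c)$. Then $O_1=O_{ds}+O_{sd}$ and $O_3=O_{dd}-O_{ss}$ are components of a U-spin vector.

The neutral mesons form a triplet, with $|1\rangle=|K_L\rangle$ and $|3\rangle=|d\bar d-s\bar s\rangle/\sqrt2$, and a singlet $|0\rangle$. In this basis $|\pi^0\rangle=(\sqrt3|0\rangle-|3\rangle)/2$. U-spin gives $\langle0|O_a|b\rangle=R\,\delta_{ab}$ and $\langle c|O_a|b\rangle\propto\epsilon_{abc}$. In the forward direction time reversal gives $\langle3|O_3|0\rangle=R$. Therefore

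$$
\langle\pi^0|O_{ds}+O_{sd}|K_L\rangle=\frac{\sqrt3}{2}R=-\langle\pi^0|O_{dd}-O_{ss}|\pi^0\rangle .\tag{4}
$$

At $t=0$ the decay amplitude is thus a forward $\nu\pi^0$ scattering amplitude, with $s_1=-s_2=s$. The spinor product equals $2s$, up to an overall sign that we absorb in the phase of $K_L$. The optical theorem gives ${\rm Im}\,h_\ell=2\pi^2\Delta\sigma_\ell/(G_F^2s)$, and so

$$
h_\ell(s)=\frac{4\pi}{G_F^2}\int_0^\infty\frac{ds'\,\Delta\sigma_\ell(s')}{s'^2-s^2-i0},\qquad
\Delta\sigma=\sigma_{ud}-\sigma_{us}-\sigma_{cd}+\sigma_{cs}.\tag{5}
$$

Here $\sigma_{ij}$ is the total cross section for $\nu_\ell\pi^0\to\ell^-X$ through the current $\bar q_i\gamma_\mu(1-\gamma_5)q_j$, with the CKM factor removed.

The terms growing like $s'$ cancel between up and charm, and the flavor singlet part cancels between $d$ and $s$. With the usual Regge behavior, which we assume, the integral converges. A subtraction constant would be a dimension-eight contact term generated at the scale $M_W$, where the up and charm contributions are equal and cancel. Section 3 provides a check of this.

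It is useful to express (5) through structure functions. Define $F_\pm=x(F_1\pm F_3/2)$ and $F_0=F_2-2xF_1$. For a massless target and conserved currents the standard cross section [10] becomes

$$
\frac{d\sigma}{dx\,dQ^2}=\frac{G_F^2}{2\pi x}\Big\{(1-ry)F_++(1-y)(1-y-ry)F_-+\big[1-y-ry+\tfrac14r(1+r)y^2\big]F_0\Big\},\tag{6}
$$

where $r=m_\ell^2/Q^2$ and $y=Q^2/(xs)\le Y\equiv1/(1+r)$.

At fixed $x$ and $Q^2$ we have $|ds|/s^2=x\,dy/Q^2$. Integrating over $y$, the up-quark part of (5) at $s=0$ is

$$
2\int\frac{dQ^2}{Q^2}M(Q^2),\qquad M(Q^2)=\int_0^1dx\sum_\lambda w_\lambda\,(F_\lambda^{ud}-F_\lambda^{us}),\tag{7}
$$

$$
w_+=\tfrac12Y(1+Y),\qquad w_-=\tfrac16Y(3-Y),\qquad w_0=\tfrac1{12}Y(7-Y).\tag{8}
$$

For a massless lepton the weights are $1,\frac13,\frac12$. The one-meson states then make (7) infrared singular, so for them we keep the full kinematics in Section 4.

## 3 The short-distance part and the pion momentum fraction

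The dimension-eight operator of [5] contains the quark bilinear $\bar q_i\overleftarrow D_\alpha\gamma_\mu(1-\gamma_5)q_j$. At ${\cal O}(p^2)$ its chiral representation is

$$
i\big[c_1\partial_\alpha U^\dagger\partial_\mu U+c_2\partial_\mu U^\dagger\partial_\alpha U+c_3\partial_\alpha\partial_\mu U^\dagger U+c_5\,g_{\alpha\mu}\,\partial_\beta U^\dagger\partial^\beta U+\dots\big]_{ji}.\tag{9}
$$

We follow the notation of [5], with $f\simeq130$ MeV. The dots stand for mass terms and a term with an $\varepsilon$ tensor.

The $c_5$ term is allowed by all symmetries, but it is absent from eq. (15) of [5]. Adding the hermitian conjugate of (9) must give the derivative of the $V-A$ current, which requires $c_2-c_1=c_3=f^2/4$ as in [5]. The trace is fixed by the quark equation of motion. In the chiral limit $\partial^2U^\dagger U=-\partial_\beta U^\dagger\partial^\beta U$, so this condition reads

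$$
c_1+c_2-c_3+4c_5=0,\qquad\text{that is,}\qquad c_1=-2c_5 .\tag{10}
$$

Omitting $c_5$ forces $c_1=0$, and this is why the amplitude appeared to vanish. In fact $c_1$ is free. It multiplies the symmetric traceless part of $\partial_\alpha U^\dagger\partial_\mu U$, which is the known chiral representation of the spin-two, twist-two operator [11].

Its value follows from the U-spin argument that led to (4). With $\overleftrightarrow D=(D-\overleftarrow D)/2$,

$$
\langle\pi^0|\bar s\gamma_{\{\mu}i\overleftrightarrow D_{\alpha\}}d+{\rm h.c.}|K_L\rangle=-\frac a2(k+p)_\mu(k+p)_\alpha+\dots,\qquad
a=\tfrac12\langle x\rangle^\pi_{u+d-2s}.\tag{11}
$$

Here $\langle x\rangle_q$ is the momentum fraction carried by $q$ and $\bar q$. The omitted terms contain $g_{\mu\alpha}$ or $k-p$, and vanish against the lepton tensor $(q_1-q_2)^\alpha\,\bar u\gamma^\mu(1-\gamma_5)v$.

Thus the parameter $a_\chi$ of [5] has magnitude $a$ and survives in the chiral limit. Lattice QCD gives $\langle x\rangle^\pi_{u+d-2s}=0.382(17)$ at 2 GeV [12]. Evolving with $a\propto\alpha_s^{32/75}$ to $m_c=1.3$ GeV, we obtain

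$$
a=0.21\pm0.01 .\tag{12}
$$

The coefficient of $a$ follows from (5). At leading twist the antiquark terms cancel in $\Delta\sigma$. What remains is the distribution $d(x)-s(x)$ of the $\pi^0$, with momentum fraction $a/2$. In units of $G_F^2/\pi$, the parton cross section for producing a quark $q$ is

$$
\hat\sigma_q=\lambda^{1/2}(\hat s,m_q^2,m_\ell^2)\,\frac{\hat s-m_q^2-m_\ell^2}{\hat s},
$$

where $\lambda$ is the Källén function. It follows that

$$
h_\ell^{SD}=2a\int\frac{d\hat s}{\hat s^2}\,(\hat\sigma_u-\hat\sigma_c).\tag{13}
$$

For light leptons we keep only $Q^2>Q_0^2$ in the up-quark term, so that $\hat\sigma_u=\hat s-Q_0^2$. With a common cutoff $\hat s_{\max}$ the two integrals are $\ln(\hat s_{\max}/Q_0^2)-1$ and $\ln(\hat s_{\max}/m_c^2)-\frac32$. For the $\tau$ no lower cutoff is needed. With $\zeta=m_c^2/m_\tau^2$ the results are

$$
h^{SD}_{e,\mu}=2a\Big[\ln\frac{m_c^2}{Q_0^2}+\frac12\Big],\qquad
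h^{SD}_\tau=2a\Big[\frac{\zeta^2(\zeta-3)}{(\zeta-1)^3}\ln\zeta+\frac{2\zeta}{(\zeta-1)^2}\Big]=0.24 .\tag{14}
$$

The logarithm and the full function of $\zeta$ agree with the Wilson coefficients obtained from the box diagram in [6, 7]. This confirms at the parton level that (5) needs no subtraction.

Since $M(Q^2)\to a$ at large $Q^2$, the $Q_0$ dependence of (14) cancels against that of the region $Q^2<Q_0^2$ in (7). The short- and long-distance parts therefore do match at leading chiral order.

## 4 The long-distance part from one-meson states

We restore the physical masses and consider $K^0\to\pi^-\ell^+\nu$ followed by $\pi^-\ell^+\to\pi^0\bar\nu$. Let $l$ be the lepton momentum, $m$ the mass of the intermediate meson, $P=k-q_1$ and $s=P^2$. The product of the two vertices contains

$$
\bar u\,\big[f_+(2\not\!P-\not\!l)+f_-\not\!l\,\big]\not\!l\;F_\pi\,(2\not\!P-\not\!l)(1-\gamma_5)\,v ,\tag{15}
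$$

where $f_\pm(q_a^2)$ are the $K_{\ell3}$ form factors and $F_\pi(q_b^2)$ is the pion form factor.

At $t=0$ the neutrinos are collinear. Averaging over the azimuth and using the Dirac equation replaces $\not\!l$ by $\epsilon\not\!P$, where $\epsilon=l\cdot q_1/P\cdot q_1$. It also replaces $\not\!P\not\!l\not\!P$ by $(s+m_\ell^2-m^2-s\epsilon)\not\!P$. The two-body phase space is $d\epsilon/8\pi$, and the isospin factor of the pion vertex is $\sqrt2$. One finds $(s_1-s_2)\,{\rm Im}\,h_\ell=\pi[\rho_\pi(s_1)-\rho_\pi(s_2)]$, with

$$
\rho_\pi(s)=\frac12\int_{\epsilon_-}^{\epsilon_+}d\epsilon\,\Big\{\big[4(s-m^2)-(4s-m_\ell^2)\epsilon\big]f_+(q_a^2)+m_\ell^2(2-\epsilon)f_-(q_a^2)\Big\}F_\pi(q_b^2),\tag{16}
$$

$$
q_a^2=m_\ell^2+(m_K^2-s)\epsilon,\qquad q_b^2=m_\ell^2-(s-m_\pi^2)\epsilon,\qquad
\epsilon_\pm=\frac{s+m_\ell^2-m^2\pm\lambda^{1/2}(s,m^2,m_\ell^2)}{2s}.
$$

The $K^+\ell^-$ state gives a function $\rho_K$ of the same form, with $m=m_K$ and the appropriate form factors. Its relative weight is $\frac12$. The sign is fixed by (5), where the elastic states contribute $2-\frac12=\frac32$. The one-meson amplitude is then

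$$
h_\ell^{1M}=\frac{\Phi(s_1)-\Phi(s_2)}{s_1-s_2},\qquad
\Phi(s)=s\int\frac{ds'}{s'}\,\frac{\rho_\pi(s')+\frac12\rho_K(s')}{s'-s-i0}.\tag{17}
$$

As a check, take all masses to zero and use the form factor $F_V=M_V^2/(M_V^2-q^2)$. For $s\ll M_V^2$ this gives $\Phi=\frac32s\,[\ln(M_V^2/(-s))+\frac12]$, in agreement with the vector dominance result of [5].

The Dalitz plot average reduces to one integral. In units $m_K=1$, integration over $s_2$ gives

$$
\langle h^{1M}_\ell\rangle=\frac{360}{g}\int_z^1ds\,\Phi(s)\int_{z/s}^{1+z-s}ds_2\,(ss_2-z)(s-s_2)=\int_z^1ds\,\omega(s)\,\Phi'(s),\tag{18}
$$

$$
\omega(s)=\frac{60}{g}\,\frac{(1-s)^3(s-z)^3}{s}.
$$

The absorptive part involves the form factors only at $|q^2|<m_K^2$, where they are measured. We write $f_+=f_+(0)(1+b_Kq^2)$, $f_-=\xi f_+(0)$ and $F_\pi=1+b_\pi q^2$. To first order in the slopes (16) holds for every $t$, because each term then involves the direction of only one neutrino. For the electron it gives

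$$
\rho_\pi=f_+(0)\frac{(s-z)^2}{s}\Big\{1+\frac{s-z}{3s}\big[b_K(1-s)-b_\pi(s-z)\big]\Big\}.\tag{19}
$$

The moments of $s$, $s^{-2}$ and $s^{-3}$ with weight $\omega$ are $0.485$, $6.49$ and $21.6$. Using these, and elementary quadrature of (16) for the muon, we find

$$
\begin{aligned}
{\rm Im}\langle h_e\rangle&=\pi f_+(0)\,[\,0.965+0.053\,b_K-0.228\,b_\pi\,]=2.67,\\
{\rm Im}\langle h_\mu\rangle&=\pi f_+(0)\,[\,0.957+0.115\,b_K-0.192\,b_\pi+0.041\,\xi\,]=2.74 .
\end{aligned}\tag{20}
$$

The inputs are $f_+(0)=0.970$, $b_K=0.32$, $b_\pi=0.46$ and $\xi=-0.13$ [13]. The curvature of $F_\pi$ would raise these values by about 2%. The $\tau$ channel has no absorptive part.

Purely hadronic cuts belong to graphs with a local neutrino current and do not contribute. We neglect the $\pi\pi\ell$ cut. By the Schwarz inequality its relative size is of order $[B(K_{\ell4})/B(K_{\ell3})]^{1/2}\approx10^{-2}$, multiplied by the square root of the small ratio of inelastic to elastic cross sections.

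Since $\langle|h|^2\rangle\ge({\rm Im}\langle h\rangle)^2$, eqs. (3) and (20) imply

$$
B_{CPC}\ \ge\ 4.3\times10^{-16}.\tag{21}
$$

This bound uses neither $SU(3)$ symmetry nor the sum rule. Here and below we allow 10% in the rate for QED, isospin breaking and form factor curvature.

For the real part we take all vector form factors proportional to $F_V$, with $M_V=0.80\pm0.05$ GeV, and drop $f_-$. We also neglect the $t$ dependence, since $\langle t\rangle/M_V^2\approx0.04$. Quadrature of (16)–(18), accurate to about $0.05$, gives

| $\ell$ | pion loop | $\frac12\times$ kaon loop | ${\rm Re}\langle h^{1M}_\ell\rangle=f_+(0)\times$ sum |
|---|---|---|---|
| $e$ | 1.43 | 0.59 | $1.96\pm0.2$ |
| $\mu$ | 1.80 | 0.53 | $2.26\pm0.2$ |

The errors come mainly from $M_V$. It matters that we have not expanded in $m_K^2/M_V^2$: the leading term alone would give $0.19$ in place of $0.59$. For the $\tau$ it is enough to insert $F_0^{ud}-F_0^{us}=\frac32F_V^2\,\delta(1-x)$ in (7), which gives $h_\tau^{1M}=0.25$.

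## 5 The inelastic part and the total rate

The remaining states have little strength below the $\rho$ mass. We therefore evaluate their contribution in the chiral limit and at $s=0$, neglecting $m_\mu$. Together with the short-distance part they give

$$
h^{in}=2\int_0^{Q_0^2}\frac{dQ^2}{Q^2}M^{in}(Q^2)+2a\Big[\ln\frac{m_c^2}{Q_0^2}+\frac12\Big],\qquad h_{e,\mu}=h_{e,\mu}^{1M}+h^{in}.\tag{22}
$$

This determines the counterterm left open in [5]. In the notation used there, it amounts to $\ln(\mu^2/M_V^2)=-\frac32+\frac23h^{in}$.

We first bound $h^{in}$ without choosing a shape for $M^{in}$. For $N_c\to\infty$ the intermediate states are nonets of narrow resonances $R$, located at

$$
x_R=\frac{Q^2}{Q^2+M_R^2}\le\frac{Q^2}{Q^2+M_\rho^2}.
$$

Let ${\cal A}_\lambda^R$ and $\bar{\cal A}_\lambda^R$ be the helicity amplitudes for the current to act on the quark and on the antiquark. CP invariance gives $|\bar{\cal A}_\lambda|=|{\cal A}_{-\lambda}|$.

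For a $K^0$ target and the current $\bar ud$ only the quark is active, and we normalize by $F_\lambda=\sum_R|{\cal A}^R_\lambda|^2x_R\,\delta(x-x_R)$. The antineutrino channel is exotic and vanishes at large $N_c$. The Adler sum rule [14], $\int dx\,(F_2^\nu-F_2^{\bar\nu})/x=2$, then contains only positive terms. Removing the elastic one leaves

$$
\sum_{R,\lambda}|{\cal A}_\lambda^R|^2=2-F_V^2(-Q^2).\tag{23}
$$

For a $\pi^0$ target the amplitude is $({\cal A}+\bar{\cal A})/\sqrt2$ for the current $\bar ud$, and $\bar{\cal A}/\sqrt2$ for $\bar us$. Thus

$$
M^{in}=\sum_Rx_R\sum_\lambda w_\lambda\Big[\tfrac12|{\cal A}^R_\lambda|^2+{\rm Re}\,{\cal A}^R_\lambda\bar{\cal A}_\lambda^{R*}\Big].\tag{24}
$$

For each $R$ the inner sum lies between the two quadratic forms

$$
\tfrac12|{\cal A}_+|^2+\tfrac16|{\cal A}_-|^2+\tfrac14|{\cal A}_0|^2\pm\Big(\tfrac43|{\cal A}_+{\cal A}_-|+\tfrac12|{\cal A}_0|^2\Big).
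$$

Their extreme eigenvalues are $(2\pm\sqrt{17})/6$. Combining this with (23) gives

$$
\frac{2-\sqrt{17}}{6}\ \le\ \frac{Q^2+M_\rho^2}{Q^2}\,\frac{M^{in}(Q^2)}{2-F_V^2}\ \le\ \frac{2+\sqrt{17}}{6}.\tag{25}
$$

We use leading twist above $Q_0^2=2\ {\rm GeV}^2$, and a $\rho$ pole for $F_V$. Then

$$
\int_0^{Q_0^2}dQ^2\,\frac{2-F_V^2}{Q^2+M_\rho^2}=2.46,\qquad\text{so that}\qquad -1.6\le h^{in}\le5.2 .
$$

The weights (8) are at most $\frac32Y$ times their massless values, and the same argument gives $|h_\tau|\le2$. Inserting these limits in (3), we find

$$
B_{CPC}\ \lesssim\ 4\times10^{-15}.\tag{26}
$$

This bound treats the inelastic part at leading order in $1/N_c$ and in $SU(3)$ breaking. It assumes nothing about the resonance couplings.

A much sharper estimate is possible because $M^{in}$ is known at both ends. At large $Q^2$ it tends to $a$. At small $Q^2$ and fixed hadronic mass $W$, the functions $F_\pm$ are ${\cal O}(Q^2)$, while Adler's PCAC theorem [14] gives $F_0\to f^2\sigma_{\rm tot}(W)/\pi$. Since $|dx|\simeq Q^2dW^2/W^4$,

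$$
M^{in}\to Q^2\,\frac{f^2}{2\pi}\int\frac{dW^2}{W^4}\big[\sigma(\pi^+\pi^0)-\sigma(K^+\pi^0)\big]=-\frac{2L_3}{f^2}\,Q^2 .\tag{27}
$$

The last step uses the forward dispersion relation, by which the $s^2$ coefficient of each amplitude is $(2/\pi)\int dW^2\,\sigma/W^4$. At large $N_c$ the ${\cal O}(p^4)$ Lagrangian [15] gives $32L_2/f^4$ and $(32L_2+8L_3)/f^4$ for these two coefficients.

The simplest function with both limits is

$$
M^{in}=a\,\frac{Q^2}{Q^2+\Lambda^2},\qquad\Lambda^2=-\frac{af^2}{2L_3}\simeq0.60\ {\rm GeV}^2,\tag{28}
$$

where we used $L_3\simeq-3\times10^{-3}$ [15]. It has no adjustable parameter, and the resulting scale is close to $M_\rho^2$, as one would expect. Letting $Q_0\to\infty$ in (22) we obtain

$$
h^{in}=2a\Big[\ln\frac{m_c^2}{\Lambda^2}+\frac12\Big]=0.65\pm0.5 .\tag{29}
$$

Equation (28) is an interpolation, so this error is an estimate and not a bound. The most abrupt concave curve with the same limits, $a\min(Q^2/\Lambda^2,1)$, would raise $h^{in}$ by $2a\approx0.4$, and we take this as the shape error. We add in quadrature 30% for $SU(3)$ breaking and 30% for $\alpha_s$ and $1/m_c^2$ corrections.

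For the $\tau$, the same interpolation applied to $F_+$ lowers (14) by $0.11$. Altogether

$$
\langle h_e\rangle=(2.6\pm0.5)+2.67\,i,\qquad
\langle h_\mu\rangle=(2.9\pm0.5)+2.74\,i,\qquad
h_\tau\simeq0.4 ,\tag{30}
$$

with fully correlated errors. The functions $h_\ell$ vary by $0.3$ or less (rms) over the Dalitz plot, which adds under 1% to the rate. Equation (3) then yields

$$
B_{CPC}=(9\pm2)\times10^{-16},\qquad\frac{B_{CPC}}{B_{CPV}}=(3.0\pm0.7)\times10^{-5}.\tag{31}
$$

About half of this rate is the absorptive part (21), which is why a large uncertainty in $h^{in}$ has a moderate effect.

The result (31) is compatible with the estimate of [5]. The long-distance formula given there, evaluated without rounding, corresponds to $h_\ell\simeq1.3+i\pi$ for all three flavors and to a branching ratio of $1.0\times10^{-15}$. This closeness is the result of compensating changes. The $\tau$ channel almost disappears and the absorptive part falls by about 15%, while the real part doubles.

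## 6 Conclusions

We have shown that in the chiral limit the CP conserving $K_L\to\pi^0\nu\bar\nu$ amplitude is a convergent integral over neutrino–pion cross sections. Its short-distance part is not chirally suppressed. It is proportional to the nonsinglet quark momentum fraction of the pion, which is known from lattice QCD, and it matches onto the inelastic part of the long-distance amplitude.

The three results for the rate rest on different assumptions. The lower bound $4.3\times10^{-16}$ needs only unitarity and measured form factors, and holds up to corrections of about 10%. The upper bound $4\times10^{-15}$ uses in addition the sum rule, a pole form factor, $SU(3)$, large $N_c$ and leading twist above $2\ {\rm GeV}^2$. The value $(9\pm2)\times10^{-16}$ relies on one interpolation, whose two limits are fixed by $L_3$ and by the momentum fraction. A lattice calculation of the moment $M(Q^2)$ would remove this last step.

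The direct CP violating, indirect CP violating [16] and CP conserving contributions to the branching ratio therefore stand in the proportion $1:10^{-2}:3\times10^{-5}$. The last of these is now known to about 25%, and it is shared almost entirely by the electron and muon neutrinos.
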